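# A short case-free proof of the Chari–Davis–Moruzzi theorem on generalized Demazure modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chari, Davis and Moruzzi found a presentation and a level two Demazure flag for the generalized Demazure modules $D(\lambda,\mu)$ attached to interlacing pairs in type $D_n$. We show that only one property of these pairs matters: $-1\le(\lambda-\mu,\alpha)\le2$ for all positive roots $\alpha$. This gives a short proof, uniform in types $A$, $D$ and $E$. The case analysis of the original disappears, and Schur-type linear algebra replaces its appeal to the Kumar–Mathieu theorem.

## 1. Introduction

### Notation

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be a complex simple Lie algebra of type $A$, $D$ or $E$. It has roots $R\supset R^+$, simple roots $\alpha_i$, weights $P\supset P^+$ and a Chevalley basis with $[x_\alpha,x_{-\alpha}]=h_\alpha$. Normalize $(\alpha,\alpha)=2$. For $\kappa\in P$, $\alpha\in R$ and $r\ge0$, write
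$$\kappa_\alpha=(\kappa,\alpha),\qquad y_{\alpha,r}=x_{-\alpha}\otimes t^r,\qquad U=U(\mathfrak g[t]).$$
Let $\tau_s$ shift the grading by $s$. Let $D(\ell,\kappa)=Uw_\kappa$ be the $\mathfrak g$-stable Demazure module of level $\ell$ and highest weight $\kappa\in P^+$ (see §2). For $\lambda,\mu\in P^+$ put
$$D(\lambda,\mu)=U(w_\lambda\otimes w_\mu)\subset D(1,\lambda)\otimes D(1,\mu).$$

The *Weyl relations* of weight $\kappa$ on a vector $w$ are
$$\mathfrak n^+[t]w=0,\qquad (h\otimes t^r)w=\delta_{r,0}\,\kappa(h)w\quad(h\in\mathfrak h),\qquad y_{\alpha_i,0}^{(\kappa,\alpha_i)+1}w=0.$$
Let $V(\lambda,\mu)$ be the graded $U$-module generated by a vector $w$ of degree zero, subject to the Weyl relations of weight $\lambda+\mu$ and
$$y_{\alpha,\max(\lambda_\alpha,\mu_\alpha)}\,w=0\qquad(\alpha\in R^+).$$
These relations hold for $w_\lambda\otimes w_\mu$, so there is a surjection $\varphi_{\lambda,\mu}:V(\lambda,\mu)\to D(\lambda,\mu)$.

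### Known results

**Theorem A** (Chari–Davis–Moruzzi [CDM, §1.9]). *Let $\mathfrak g$ be of type $D_n$, let $(\lambda^1,\lambda^2)$ be an interlacing pair, and let $\nu\in P^+$. Put $\lambda=\lambda^1+\nu$ and $\mu=\lambda^2+\nu$. Then $\varphi_{\lambda,\mu}$ is an isomorphism, and $D(\lambda,\mu)$ has a flag whose quotients have the form $\tau_sD(2,\kappa)$ with $s\ge0$ and $\kappa\in P^+$.*

Interlacing pairs are recalled in §5. The type $A$ analogue with $\nu=0$ is due to Brito, Chari and Moura [BCM], and [CDM] notes that its method also works in type $A$. Kus and Venkatesh [KV] generalize the embedding of Demazure modules found in [BCM]. Khoroshkin and Makedonskyi [KM] use fusion products to present $D(\lambda,\mu)$ when $\lambda-\mu$ is dominant, a condition that fails for most interlacing pairs. I know of no earlier proof of Theorem A simpler than the original.

### What is new

Throughout, $\gamma=\lambda-\mu$. Call a pair $\lambda,\mu\in P^+$ *admissible* if
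$$-1\le\gamma_\alpha\le2\qquad\text{for all }\alpha\in R^+.$$
Equivalently, the set $B(\gamma)=\{\alpha\in R:\gamma_\alpha\ge2\}$ consists of positive roots with $\gamma_\alpha=2$.

**Theorem B.** *Let $\mathfrak g$ be of type $A$, $D$ or $E$, and let $(\lambda,\mu)$ be admissible. Then $\varphi_{\lambda,\mu}$ is an isomorphism. If $B(\gamma)=\emptyset$, then $D(\lambda,\mu)\cong D(2,\lambda+\mu)$. Otherwise $B(\gamma)$ has a unique root $\beta$ of least height, the pair $(\lambda-\beta,\mu)$ is admissible, and there is an exact sequence*
$$0\to\tau_{\mu_\beta+1}D(\lambda-\beta,\mu)\to D(\lambda,\mu)\to D(2,\lambda+\mu)\to0.$$
*In particular, $D(\lambda,\mu)$ has a level two Demazure flag.*

Theorem B contains Theorem A (§5). The idea of removing one Demazure quotient at a time comes from [CDM]. The simplifications are these.

* **No Kumar–Mathieu theorem.** In [CDM] the map $D(\lambda,\mu)\to D(2,\lambda+\mu)$ comes from the refined PRV theorem for Kac–Moody algebras [Ku, M2]. We obtain it from the invariant vector of $E\otimes E^*$ for a finite-dimensional module $E$.
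* **No case analysis on roots of $D_n$.** In [CDM, §§1.11, 2.1–2.7] the root $\beta$ is built from the supports of $\lambda^1,\lambda^2$, and relations are checked on lists of roots. Here $\beta$ is the highest root of another positive system, and only inner products are used.
* **Fewer auxiliary results.** We do not need the identification of level one Demazure modules with local Weyl modules, a separate embedding lemma for them, or the reduced level two presentation of [BCM].

Apart from textbook facts, we quote only the presentation of Demazure modules, which is also the starting point of [CDM].

## 2. Standard facts

Let $\widehat{\mathfrak g}\supset\mathfrak g[t]$ be the untwisted affine algebra, with Chevalley generators $e_i,f_i$ $(0\le i\le n)$, Weyl group $\widehat W$, null root $\delta$ and basic weight $\Lambda_0$. The element $y_{\alpha,r}$ spans the root space of $r\delta-\alpha$, and
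$$(\kappa+\ell\Lambda_0,\ r\delta-\alpha)=\ell r-\kappa_\alpha .$$

Each $\xi\in P+\mathbb Z_{>0}\Lambda_0+\mathbb Z\delta$ is $\widehat W$-conjugate to a unique dominant weight. Let $L(\xi)$ be the irreducible integrable module with that highest weight, and let $v_\xi$ span its one-dimensional $\xi$-weight space. Adding $s\delta$ to $\xi$ shifts the grading by $s$.

**(F1)** If $a$ is a root of $\widehat{\mathfrak g}$ and $(\xi,a)\ge0$, then $\widehat{\mathfrak g}_av_\xi=0$, because $|\xi+a|^2>|\xi|^2$ [Ka, Prop. 11.4]. If $a$ is real and $(\xi,a)=-1$, then $\xi+a=s_a\xi$ and $\widehat{\mathfrak g}_av_\xi=\mathbb Cv_{\xi+a}$, by $\mathfrak{sl}_2$-theory.

**(F2)** The modules $L(\xi)$ are unitary [Ka, Thm. 11.7]. Hence, in $L(\xi)\otimes L(\eta)$, a highest weight vector generates an irreducible submodule, and orthogonal projection onto that submodule is a homomorphism.

**(F3)** For $\kappa\in P^+$, the Demazure module is $D(\ell,\kappa)=Uv_{\kappa+\ell\Lambda_0}$, with $w_\kappa=v_{\kappa+\ell\Lambda_0}$. For $\ell=2$ its defining relations are the Weyl relations of weight $\kappa$ together with, for $\alpha\in R^+$,
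$$y_{\alpha,\lceil\kappa_\alpha/2\rceil}\,w_\kappa=0,\qquad\text{and}\qquad y_{\alpha,(\kappa_\alpha-1)/2}^{\,2}\,w_\kappa=0\ \text{ if $\kappa_\alpha$ is odd.}$$
This is the Chari–Venkatesh form [CV, Thm. 2] of Mathieu's presentation [M1]; see also [KV, §4.1].

We also note two immediate properties of $V(\lambda,\mu)$. First, applying powers of $h_\alpha\otimes t$ to the defining relations, and using $\mathfrak n^+[t]w=0$ for negative $\alpha$, gives
$$y_{\alpha,r}w=0\qquad\text{for all }\alpha\in R\text{ and }r\ge\max(0,\lambda_\alpha,\mu_\alpha).\tag{1}$$
Second, $V(\lambda,\mu)$ is a sum of finite-dimensional $\mathfrak g$-modules, since $U(\mathfrak g)w$ is finite-dimensional and the adjoint action of $\mathfrak g$ on $U$ is locally finite.

## 3. Three lemmas

**Lemma 1.** *Let $(\lambda,\mu)$ be admissible, and let $\beta$ be a root of least height in $B=B(\gamma)$.*

*(a) Every other element of $B$ lies in $B+R^+$. In particular, $\beta$ is unique.*

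*(b) The pair $(\lambda-\beta,\mu)$ is admissible, and $B(\gamma-\beta)=B\cap\beta^\perp$.*

*Proof.* (a) Consider the positive system
$$\Pi=\{\sigma\in R:\gamma_\sigma>0\}\cup\{\sigma\in-R^+:\gamma_\sigma=0\}\supset B.$$
Suppose $\alpha\in B$ is not the highest root of $\Pi$. Then $\alpha+\sigma$ is a root for some $\sigma\in\Pi$. Admissibility forces $\gamma_\sigma=0$, so $\alpha=(\alpha+\sigma)+(-\sigma)\in B+R^+$. Since $\beta\notin B+R^+$, it is the highest root of $\Pi$, and (a) follows.

(b) Let $\alpha$ be a root with $(\gamma-\beta,\alpha)\ge2$. Then $(\alpha,\beta)\le\gamma_\alpha-2\le0$. Also $\alpha\ne-\beta$, since $(\gamma-\beta,\beta)=0$. If $(\alpha,\beta)=-1$, then $\alpha+\beta$ is a root with $\gamma_{\alpha+\beta}\ge3$, which is impossible. So $(\alpha,\beta)=0$. Thus $B(\gamma-\beta)=B\cap\beta^\perp$, and $\gamma-\beta$ takes the value $2$ on this set.

It remains to see that $\lambda-\beta$ is dominant. Since $\lambda_\alpha\ge\gamma_\alpha$ on $R^+$, it suffices to show $\gamma_\alpha\ge(\beta,\alpha)$ for each simple $\alpha$ with $(\beta,\alpha)>0$. This is clear if $\alpha=\beta$. Otherwise $\beta-\alpha$ is a root of smaller height than $\beta$, so it is not in $B$. Hence $\gamma_\alpha\ge1=(\beta,\alpha)$. ∎

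The next lemma holds for all $\lambda,\mu\in P^+$. For $\alpha\in R^+$ with $\gamma_\alpha\in\{1,2\}$, put
$$Y_\alpha=y_{\alpha,\lambda_\alpha-1}.$$
The computation in (a) is the one behind Garland's identity [G].

**Lemma 2.** *Let $\alpha,\beta\in R^+$ with $\gamma_\alpha,\gamma_\beta\in\{1,2\}$. In $V(\lambda,\mu)$ we have*

*(a) $y_{\beta,\mu_\beta}Y_\beta w=0$;*

*(b) $Y_\alpha Y_\beta w=0$ if $(\alpha,\beta)=1$.*

*Proof.* (a) Put $y_i=y_{\beta,i}$, $X=-\frac12x_\beta\otimes t$ and $N=\lambda_\beta+\mu_\beta\ge1$. The $y_i$ commute, both $X$ and $[X,y_i]$ kill $w$, and $[[X,y_i],y_j]=y_{i+j+1}$. So $X$ acts by merging two factors in all possible ways:
$$X\,y_{i_1}\cdots y_{i_k}w=\sum_{p<q}y_{i_p+i_q+1}\prod_{l\ne p,q}y_{i_l}\,w.$$
Applying $X^{N-1}$ to the relation $y_0^{N+1}w=0$ therefore gives
$$\sum_{0\le i\le j,\ i+j=N-1}c_{ij}\,y_iy_jw=0\qquad\text{with all }c_{ij}>0.$$
By (1), the terms with $j\ge\lambda_\beta$ vanish. The remaining terms have $\mu_\beta\le i\le j\le\lambda_\beta-1$. Since $\gamma_\beta\in\{1,2\}$, there is exactly one, namely $(i,j)=(\mu_\beta,\lambda_\beta-1)$.

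(b) As $Y_\alpha$ and $Y_\beta$ commute, we may assume that the root $\sigma=\alpha-\beta$ is positive. Put
$$k=\lambda_\alpha-1-\mu_\beta=\lambda_\sigma+(\gamma_\beta-1)=\mu_\sigma+(\gamma_\alpha-1).$$
By (1), $y_{\sigma,k}w=0$. Applying $y_{\sigma,k}$ to (a) gives
$$Y_\alpha Y_\beta w+y_{\beta,\mu_\beta}\,y_{\alpha,\lambda_\alpha+\gamma_\beta-2}\,w=0.$$
The second term equals the first if $\gamma_\beta=1$, and vanishes by (1) if $\gamma_\beta=2$. ∎

The last lemma is the special case of the Kumar–Mathieu theorem that we need. Under its hypothesis, the familiar device of restricting to a Levi subalgebra gives a direct proof.

**Lemma 3.** *Let $\xi,\eta\in P+\Lambda_0+\mathbb Z\delta$ satisfy $|(\xi-\eta,a)|\le2$ for all roots $a$ of $\widehat{\mathfrak g}$. Then there is a $\widehat{\mathfrak g}$-homomorphism $L(\xi)\otimes L(\eta)\to L(\xi+\eta)$ sending $v_\xi\otimes v_\eta$ to $v_{\xi+\eta}$.*

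*Proof.* The hypothesis is invariant under the simultaneous action of $\widehat W$ on $\xi$ and $\eta$. So is the conclusion, because the operators $\exp(f_i)\exp(-e_i)\exp(f_i)$ commute with homomorphisms and act diagonally on tensor products. We may therefore assume that $\zeta=\xi+\eta$ is dominant.

The set $J=\{j:(\zeta,\alpha_j)=0\}$ is a proper subset of $\{0,\dots,n\}$. Hence the $e_j,f_j$ with $j\in J$ generate a finite-dimensional semisimple Lie algebra $\mathfrak l$, possibly zero. Its Weyl group fixes $\zeta$, so we may also assume that
$$(\xi,\alpha_j)=-(\eta,\alpha_j)\ge0\qquad(j\in J).$$
By (F1) and integrability, $E=U(\mathfrak l)v_\xi$ and $F=U(\mathfrak l)v_\eta$ are finite-dimensional simple $\mathfrak l$-modules, with highest vector $v_\xi$ and lowest vector $v_\eta$ respectively. These vectors have opposite $\mathfrak l$-weights, so $F\cong E^*$. Summing over dual weight bases gives an $\mathfrak l$-invariant vector of weight $\zeta$,
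$$z=v_\xi\otimes v_\eta+(\text{terms whose first factor has weight}\ne\xi)\ \in E\otimes F.$$

Let $\mathfrak u$ be the sum of the root spaces $\widehat{\mathfrak g}_a$ with $(\zeta,a)>0$. For such $a$, the integers $(\xi,a)$ and $(\eta,a)$ have positive sum and differ by at most $2$, so both are nonnegative. By (F1), $\mathfrak u$ kills $v_\xi$ and $v_\eta$. Since $[\mathfrak l,\mathfrak u]\subset\mathfrak u$, it kills $E$ and $F$, and hence $z$.

Each $e_i$ lies in $\mathfrak l$ or in $\mathfrak u$, so $z$ is a highest weight vector. By (F2) it generates a copy of $L(\zeta)$. Orthogonal projection onto this copy sends $v_\xi\otimes v_\eta$ to a nonzero multiple of $z$, because $\langle z,v_\xi\otimes v_\eta\rangle\ne0$. Rescaling finishes the proof. ∎

## 4. Proof of Theorem B

We use induction on the size of $B=B(\gamma)$. Write $V=V(\lambda,\mu)$ and $\varphi=\varphi_{\lambda,\mu}$. If $B=\emptyset$, put $K=0$. Otherwise take $\beta$ as in Lemma 1 and put
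$$s=\lambda_\beta-1=\mu_\beta+1,\qquad u=Y_\beta w=y_{\beta,s}w,\qquad K=Uu.$$

Let $\xi=\lambda+\Lambda_0$ and $\eta=\mu+\Lambda_0$. Restricting the map of Lemma 3 gives a surjection
$$\pi:D(\lambda,\mu)\to D(2,\lambda+\mu),\qquad w_\lambda\otimes w_\mu\mapsto w_{\lambda+\mu}.$$

**Step 1: $\ker(\pi\varphi)=K$.**

First, $Y_\alpha w\in K$ for every $\alpha\in B$, by induction on height. Indeed, if $\alpha\ne\beta$, Lemma 1(a) gives $\alpha=\alpha'+\sigma$ with $\alpha'\in B$ and $\sigma\in R^+$. Then $\lambda_\sigma=\mu_\sigma$, so $y_{\sigma,\lambda_\sigma}w=0$ and
$$Y_\alpha w=\pm\,y_{\sigma,\lambda_\sigma}Y_{\alpha'}w\in K.$$

Now consider the relations (F3) for $\kappa=\lambda+\mu$.

* The linear relation for $\alpha\in B$ is $Y_\alpha w=0$, which holds modulo $K$.
* The linear relation for $\alpha\in R^+\setminus B$ is a defining relation of $V$, because $|\gamma_\alpha|\le1$.
* The quadratic relation occurs when $\gamma_\alpha=\pm1$. It is Lemma 2(a), applied to $(\lambda,\mu)$ or to $(\mu,\lambda)$.

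So there is a surjection $D(2,\lambda+\mu)\to V/K$. Also $\pi\varphi$ kills $K$, since $Y_\beta w_{\lambda+\mu}=0$. The composite
$$D(2,\lambda+\mu)\twoheadrightarrow V/K\to D(2,\lambda+\mu)$$
fixes the generator, so it is the identity and the second arrow is injective. This proves Step 1.

If $B=\emptyset$, the surjections $\varphi$ and $\pi$ are thus isomorphisms, and we are done. Assume from now on that $B\ne\emptyset$.

**Step 2: $u$ satisfies the defining relations of $V(\lambda-\beta,\mu)$.**

The vector $u$ has weight $\lambda+\mu-\beta$, and by (1) it is killed by $\mathfrak h\otimes t\mathbb C[t]$. Let $\alpha\in R$ and put
$$r=\max\big(0,\ \lambda_\alpha-(\alpha,\beta),\ \mu_\alpha\big).$$
We claim that $y_{\alpha,r}u=0$.

Suppose first that $r\ge\lambda_\alpha$. Then $y_{\alpha,r}w=0$, so $y_{\alpha,r}u=[y_{\alpha,r},y_{\beta,s}]w$. Unless $(\alpha,\beta)=-1$, this bracket is zero or lies in $\mathfrak h\otimes t\mathbb C[t]$, so it kills $w$. If $(\alpha,\beta)=-1$, the bracket is $\pm y_{\alpha+\beta,r+s}$. It kills $w$ by (1), because $r+s\ge\lambda_\alpha+\lambda_\beta$ and $r+s\ge\mu_\alpha+\mu_\beta$.

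Suppose now that $r<\lambda_\alpha$. By the definition of $r$, the numbers $\lambda_\alpha$, $(\alpha,\beta)$ and $\gamma_\alpha$ are all positive. In particular, $\alpha\in R^+$. Either $\alpha=\beta$ and $r=\mu_\beta$, or $(\alpha,\beta)=1$ and $r=\lambda_\alpha-1$. The claim is then part (a) or part (b) of Lemma 2.

Applying powers of $h_\alpha\otimes t$ extends the claim to all larger $r$. Since $\lambda-\beta$ and $\mu$ are dominant, the negative roots $\alpha$ give $\mathfrak n^+[t]u=0$. The last Weyl relation follows because $U(\mathfrak g)u$ is finite-dimensional. We obtain a surjection
$$\iota:\tau_sV(\lambda-\beta,\mu)\to K.$$

**Step 3: conclusion.**

The root $b=s\delta-\beta$ of $Y_\beta$ satisfies $(\xi,b)=-1$ and $(\eta,b)=1$. By (F1), up to a nonzero scalar,
$$\varphi(u)=Y_\beta(v_\xi\otimes v_\eta)=v_{\xi+b}\otimes v_\eta,\qquad\text{where }\ \xi+b=(\lambda-\beta)+\Lambda_0+s\delta.$$
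Hence $\varphi(K)=\tau_sD(\lambda-\beta,\mu)$, and $\varphi\iota$ is the shifted map $\varphi_{\lambda-\beta,\mu}$, up to that scalar. By Lemma 1(b) and the induction hypothesis, this map is injective. So $\varphi$ is injective on $K$.

By Step 1, $\ker\varphi\subset K$. Therefore $\varphi$ is an isomorphism, and $\ker\pi=\varphi(K)=\tau_sD(\lambda-\beta,\mu)$. This gives the exact sequence, and iterating it gives the flag. ∎

## 5. Deduction of Theorem A

In type $D_n$ take $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$ and $\alpha_n=\epsilon_{n-1}+\epsilon_n$, so that $R^+=\{\epsilon_i\pm\epsilon_j:i<j\}$. Let $\omega_i$ be the fundamental weights. A pair $(\lambda^1,\lambda^2)$ is *interlacing* [CDM, §1.8] if $\lambda^p=\sum_{i\in I_p}\omega_i$ for disjoint sets $I_1,I_2$ such that:

1. if $i<j$ lie in one set and $(i,j)\ne(n-1,n)$, then the other set has an element strictly between them;
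2. at most one of the two sets meets $\{n-1,n\}$.

Write $\gamma=\lambda^1-\lambda^2=\sum g_i\epsilon_i$. The consecutive differences in the two sequences
$$(g_1,\dots,g_{n-1},g_n)\qquad\text{and}\qquad(g_1,\dots,g_{n-1},-g_n)$$
are the numbers $(\gamma,\alpha_i)$, with $i=n$ or $i=n-1$ omitted, respectively. By conditions 1 and 2, the nonzero differences in each sequence alternate between $1$ and $-1$. So any two entries of the same sequence differ by $0$ or $\pm1$. By condition 2,
$$2g_n=(\gamma,\alpha_n)-(\gamma,\alpha_{n-1})\in\{0,\pm1\}.$$

If $g_n=\pm\frac12$, then $|g_i|\le\frac12$ for all $i$. So $|\gamma_\alpha|\le1$ for all roots $\alpha$, and $(\lambda,\mu)$ is admissible with $B(\gamma)=\emptyset$.

If $g_n=0$, then all $g_i$ lie in $\{0,1\}$ or all lie in $\{0,-1\}$. Theorem A is symmetric in $\lambda$ and $\mu$, so we may assume the former. Then $-1\le g_i\pm g_j\le2$, and $(\lambda,\mu)$ is admissible.

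Theorem A now follows from Theorem B. ∎

**The flag in closed form.** In the first case $D(\lambda,\mu)\cong D(2,\lambda+\mu)$. In the second, write $\gamma=\epsilon_{i_1}+\dots+\epsilon_{i_k}$ with $i_1>\dots>i_k$. The successive roots $\beta$ are $\epsilon_{i_1}+\epsilon_{i_2}$, then $\epsilon_{i_3}+\epsilon_{i_4}$, and so on. Put $\theta_j=\epsilon_{i_1}+\epsilon_{i_2}+\dots+\epsilon_{i_{2j}}$. The quotients of the flag, from the top, are
$$\tau_{\,j+(\mu,\theta_j)}\,D(2,\lambda+\mu-\theta_j),\qquad 0\le j\le\lfloor k/2\rfloor .$$
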